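\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,geometry}
\usepackage[T1]{fontenc}

\newtheorem{Theo}{Theorem}
\renewcommand{\theTheo}{\Alph{Theo}}
\newtheorem{Lemm}{Lemma}
\newtheorem{Propo}{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pb}{\mathbb{P}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\Un}{\mathbf{1}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Integrability of autoregressive persistence]{Integrability of the persistence problem for autoregressive chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the persistence generating function of an autoregressive chain of order one is a ratio of tau functions which solve Hirota's bilinear equation in the law of the innovations, whatever this law. The same functions give Wiener-Hopf formulae for the first passage time and the overshoot, from an arbitrary starting point. For Gaussian innovations the equation closes, and an explicit quadratic recursion yields all the persistence probabilities at every level. For P\'olya frequency innovations we prove the discrete moment representation proposed by Donnart and Simon. In the Gaussian case its atoms, the largest of which is the persistence exponent, move with the level according to the Ruijsenaars-Schneider system.
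\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $\theta$ be a real drift, let $X, X_1, X_2,\ldots$ be i.i.d.\ innovations with law $\mu$, and define
$$Z_n\,=\,\theta Z_{n-1}+X_n,\qquad n\ge 1.$$
The chain starts from $Z_0=0$ unless we say otherwise. Following Donnart and Simon \cite{DS}, put $T=\inf\{n\ge 0,\; Z_{n+1}<0\}$ and write the generating function of the persistence probabilities $p_n=\pb[T\ge n]=\pb[Z_1\ge 0,\ldots,Z_n\ge 0]$ as
\begin{equation}\label{Phi}
\varphi(z)\,=\,\sum_{n\ge 0}p_n z^n\,=\,\exp\Big[\sum_{n\ge 1}\frac{a_n}{n}\,z^n\Big].
\end{equation}
Starting the chain at a point $s$ and killing it below $s$ amounts to replacing $X$ by $X-b$ with $b=(1-\theta)s$. We call $b$ the \emph{level}.

For the random walk $\theta=1$, the identities of Spitzer and Baxter \cite{Spitzer,Baxter} solve the first passage problem for every $\mu$. For $\theta\in(0,1)$ and under mild assumptions, $p_n$ decays exponentially at a rate given by an eigenvalue of the killed kernel \cite{AMZ,HKW}. Exact formulae have been found for special laws: uniform \cite{ABKS}, Laplace \cite{Larralde,DS}, and laws built on phase-type distributions \cite{Chr}. The Gaussian chain, which is the basic model and whose persistence is an instance of the problem of Slepian \cite{Slepian}, is not among them. It has been approached numerically and through expansions in powers of $\theta$ \cite{MBE,AK}. The lack of a Wiener-Hopf theory for $\theta\neq1$ was pointed out by Novikov and Kordzakhia \cite{NK} and by Christensen \cite{Chr}. A factorization in the time variable was then discovered in \cite{ABKS}, and extended in \cite{DS} to all continuous innovations. It links the drifts $\theta$ and $1/\theta$, but does not determine either factor.

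Our purpose is to show that the problem is integrable, in the sense of soliton theory, for every innovation law, and to draw the consequences. We assume throughout that
$$\theta\notin\{-1,0,1\},\qquad\mbox{and that $\theta>0$ or $\mu$ has no atoms.}$$
Since $p_n$ is an integral against $\mu^{\otimes n}$, the numbers $p_n$ and $a_n$ make sense for a finite signed measure $\mu$. Identities between series in $z$ are meant coefficientwise. Define the \emph{tau function}
\begin{equation}\label{Tau}
\tau(z)\,=\,\tau[\mu](z)\,=\,\exp\Big[-\sum_{n\ge 1}\frac{a_n}{1-\theta^n}\,\frac{z^n}{n}\Big],\qquad\mbox{so that}\qquad \varphi(z)\,=\,\frac{\tau(\theta z)}{\tau(z)}\cdot
\end{equation}
Let $\bfe$ be a unit exponential random variable and, for real $\alpha\neq 0$, set
$$\eta_\alpha\,=\,\theta\,\delta_0\,+\,(1-\theta)\,{\rm Law}(\alpha\bfe).$$
If $\theta\in(0,1)$, this is the law of $\alpha\eps$, where $\eps$ is the innovation of the exponential chain of Gaver and Lewis \cite{GL}, characterized by $\theta\bfe+\eps\stackrel{d}{=}\bfe$. Superscripts denote convolution by these measures. Thus $\varphi^\alpha$ and $\tau^\alpha$ are computed with $\mu*\eta_\alpha$, and $\tau^{\alpha\beta}$ with $\mu*\eta_\alpha*\eta_\beta$.

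\begin{Theo}\label{ThA}
For all distinct non-zero reals $\alpha,\beta$, one has
\begin{equation}\label{Hirota}
(\alpha-\beta)\,\tau^{\alpha\beta}(z)\,\tau(\theta z)\,=\,\alpha\,\tau^\alpha(z)\,\tau^\beta(\theta z)\,-\,\beta\,\tau^\beta(z)\,\tau^\alpha(\theta z).
\end{equation}
Consequently,
\begin{equation}\label{Super}
\varphi^{\alpha\beta}(z)\,=\,\frac{\varphi^\alpha(z)\,\varphi^\beta(z)}{\varphi(\theta z)}\,\times\,\frac{\alpha\,\varphi^\beta(\theta z)-\beta\,\varphi^\alpha(\theta z)}{\alpha\,\varphi^\beta(z)-\beta\,\varphi^\alpha(z)}\cdot
\end{equation}
\end{Theo}

Equation \eqref{Hirota} is the bilinear difference equation of Hirota and Miwa \cite{Hirota,Miwa}, with $z\mapsto\theta z$ as one of its three lattice directions. Formula \eqref{Super} is a non-linear superposition principle. It expresses the persistence probabilities for the innovation $X+\alpha\eps+\beta\eps'$ through those for $X$, $X+\alpha\eps$ and $X+\beta\eps'$, by a rule that does not depend on $X$.

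\medskip

Our second result says that the wave functions attached to \eqref{Hirota} are the Wiener-Hopf factors of the chain. Set
$$\Psi_\alpha(z)\,=\,\begin{cases}\ \sum_{n\ge 0}z^n\,\esp\big[e^{Z_n/\alpha};\,T\ge n\big] & \mbox{if $\alpha<0$,}\\[4pt]
\ 1-\esp\big[z^{T+1}e^{Z_{T+1}/\alpha};\,T<\infty\big] & \mbox{if $\alpha>0$.}\end{cases}$$
Let $\bS^{(n)}\in\R^n$ have coordinates $S_k=\sum_{j=0}^{n-1}\theta^jX_{k-j}$, the indices being read modulo $n$. For $\theta\in(0,1)$, let $\bE^{(n)}$ be an independent vector built in the same way from $n$ independent copies of $\eps$, conditioned not to be all zero. Inequalities between vectors are coordinatewise. Finally, a Fourier transform shows that $\eta_\alpha$ has the convolution inverse $\eta_\alpha^{-1}=\theta^{-1}\delta_0+(1-\theta^{-1})\,{\rm Law}(\theta\alpha\bfe)$.

\begin{Theo}\label{ThB}
{\rm (a)} For every $\alpha\neq0$ one has $\Psi_\alpha=\tau^\alpha/\tau$. If $\theta\in(0,1)$, this reads
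\begin{equation}\label{Baxter}
\Psi_\alpha(z)\,=\,\exp\Big[\sum_{n\ge1}\frac{z^n}{n}\Big(\pb\big[\bS^{(n)}\ge0\big]-\pb\big[\bS^{(n)}+\alpha\bE^{(n)}\ge0\big]\Big)\Big].
\end{equation}
{\rm (b)} Let $\alpha>0$, $\beta\notin\{0,\alpha\}$ and $R=\tau[\mu*\eta_\alpha^{-1}*\eta_\beta]/\tau[\mu]$. If the chain starts from an independent point $Z_0=\alpha\bfe$, then
\begin{align*}
\sum_{n\ge0}z^n\,\esp\big[e^{Z_n/\beta};\,T\ge n\big]&\,=\,\frac{\beta}{\beta-\alpha}\,R(z)&&\mbox{if $\beta<0$,}\\
\esp\big[z^{T+1}e^{Z_{T+1}/\beta};\,T<\infty\big]&\,=\,\frac{\beta}{\beta-\alpha}\,\big(1-R(z)\big)&&\mbox{if $\beta>0$.}
\end{align*}
\end{Theo}

At $\theta=1$, where all coordinates of $\bS^{(n)}$ are equal and $\bE^{(n)}$ degenerates to $(\bfe,\ldots,\bfe)$, formula \eqref{Baxter} becomes the classical identity of Baxter. Part (b) gives the Laplace transform in the starting point of the whole first passage problem, and is the counterpart of the Pecherskii-Rogozin identity. A Pollaczek-Spitzer formula for the reflected chain follows in Remark \ref{Refl}.

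\medskip

Our third result solves the Gaussian case, where scale invariance turns \eqref{Hirota} into a closed system of differential equations in the level. Put
$$\kappa_n\,=\,\frac{1-\theta^n}{1+\theta^n}\qquad\mbox{and}\qquad\gamma_n\,=\,\frac{\kappa_n}{\kappa_1}\cdot$$

\begin{Theo}\label{ThC}
Let $|\theta|<1$ and let $X$ be Gaussian with mean $-b$ and variance $1$. Define $w_1(b)=e^{-b^2/2}/\sqrt{2\pi}$ and
\begin{equation}\label{Rec}
w_n(b)\,=\,\kappa_n\int_b^\infty e^{\gamma_n(y^2-b^2)/2}\,\sum_{k=1}^{n-1}w_k(y)\,w_{n-k}(y)\,dy,\qquad n\ge2.
\end{equation}
Then, for every $b\in\R$,
$$\sum_{n\ge0}p_nz^n\,=\,\exp\Big[\sum_{n\ge1}z^n\int_b^\infty w_n(y)\,dy\Big].$$
\end{Theo}

The drifts $|\theta|>1$ and the stationary chain reduce to this statement, see Remark \ref{GaussRem}. The recursion \eqref{Rec} is a Gaussian counterpart of the Catalan-like recursion obtained for Laplace innovations in Proposition 6 of \cite{DS}. As with the Painlev\'e representations of random matrix theory, it replaces a family of multiple integrals by a closed non-linear system in one variable. It also determines the persistence exponent, with the explicit error bound \eqref{Encl} below.

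\medskip

Our last result concerns the question which closes \cite{DS}. For Laplace innovations, $p_n$ is shown there to be the $n$-th moment of a discrete random variable whose atoms, called harmonics, are the inverse zeroes of an entire function. The authors ask how general this is. Recall that $f$ is a \emph{P\'olya frequency density} if $\det[f(y_j-x_i)]\ge0$ for all finite increasing sequences $(x_i)$ and $(y_j)$ of equal length. Examples are the Gaussian, logistic, Gumbel and Laplace densities, the gamma densities with integer shape, and their translates and convolutions \cite{KarlinBook}.

\begin{Theo}\label{ThD}
Let $\theta\in(0,1)$.

{\rm (a)} Assume that $X$ has a P\'olya frequency density and that $\pb[X>0]>0$. There is a finite or infinite sequence $\{\lambda_k\}_{k\ge0}$ in $(0,1]$, with $\lambda_{k+1}\le\theta\lambda_k$, such that
$$\tau(z)\,=\,\prod_k(1-\lambda_kz)\qquad\mbox{and}\qquad p_n\,=\,\sum_kc_k\lambda_k^n,\quad n\ge1,$$
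where
$$c_k\,=\,(1-\theta)\prod_{j\neq k}\frac{\lambda_k-\theta\lambda_j}{\lambda_k-\lambda_j}\,\ge\,0.$$

{\rm (b)} If $X$ is Gaussian with mean $-b$ and variance $1$, the sequence is infinite and $\lambda_{k+1}<\theta\lambda_k$. The functions $x_k(b)=\log\lambda_k$ are real-analytic, with $x_k'<0$, and they solve the hyperbolic Ruijsenaars-Schneider system
\begin{equation}\label{RS}
x_k''\,=\,\sum_{j\neq k}x_k'\,x_j'\;\frac{(\cosh\epsilon-1)\,\coth\big((x_k-x_j)/2\big)}{\cosh\epsilon-\cosh(x_k-x_j)},\qquad\epsilon=-\log\theta.
\end{equation}
\end{Theo}

Some assumption is needed in (a), see Remark \ref{Last}. The equations \eqref{RS}, introduced in \cite{RS}, carry no trace of the Gaussian law, and Proposition \ref{Zeros} shows that their tau function form holds for every smooth density with exponential tails. In the setting of (a), the persistence exponent is $\lambda_0=\lim p_n^{1/n}$. Since $a_n=(1-\theta^n)\sum_k\lambda_k^n$ and $\lambda_k\le\theta^k\lambda_0$, it satisfies
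\begin{equation}\label{Encl}
a_n^{1/n}\,\le\,\lambda_0\,\le\,\Big(\frac{a_n}{1-\theta^n}\Big)^{1/n},\qquad n\ge1.
\end{equation}
For Gaussian innovations, the first $n$ steps of \eqref{Rec} therefore give $\lambda_0$ with a relative error $O(\theta^n/n)$. We do not obtain an elementary expression for $\lambda_0$.

\medskip

Several of our tools are known. Determinants of operators which intertwine up to rank one solve bilinear equations \cite{KG}, and the zeroes of tau functions of this kind follow the Ruijsenaars-Schneider flow \cite{KZ}. Bilinear equations govern a number of exactly solvable growth and random matrix models \cite{QR,CR,Rod1,Rod2,IDE}. In particular, our equation \eqref{Bilin} is the one found by Rodriguez \cite{Rod1} for reflected Brownian motions. The Gaussian tau function is a determinant of the type introduced by McKean and Trubowitz \cite{MT}, and it occurs in the work of Tracy and Widom on the exclusion process \cite{TW}, see Remark \ref{Last}. Ratios of entire functions as in \eqref{Tau} appear in the examples of \cite{ABKS,DS}, and their relation with periodic orbits in Lemma \ref{Cyc} parallels kneading theory \cite{BR}. The total positivity step in Theorem \ref{ThD} follows Karlin \cite{Karlin}. What is new, to our knowledge, is that persistence has this integrable structure for an arbitrary innovation law, with convolution by $\eta_\alpha$ as the Miwa shift, together with the consequences stated above.

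\section{The case of general innovations}

\subsection{A Darboux transformation}\label{Darb}

We first reduce to densities. Coefficientwise, Theorem \ref{ThA} and the tau function identities of Theorem \ref{ThB} are polynomial relations between integrals of expressions
$$g(Z_n)\,\Un_{\{Z_1\ge0,\ldots,Z_{n-1}\ge0\}},$$
where $g$ is bounded, right-continuous, and continuous off zero. Convolving $\mu$ with the uniform law on $[0,1/k]$ raises each innovation by at most $1/k$. If $\theta>0$, every $Z_j$ is then raised too. If $\mu$ has no atoms, then $Z_j\neq0$ almost everywhere for $j\ge1$. In both cases the integrals converge as $k\to\infty$, by dominated convergence. Hence we may assume that $\mu(dx)=f(x)dx$ with $f\in L^1(\R)$. We allow $f$ to change sign, and expectations then stand for integrals against $\mu^{\otimes n}$.

For a bounded Borel function $g$, put
$$Pg(x)\,=\,\int_\R g(\theta x+y)f(y)\,dy.$$
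This function is bounded and continuous. Write $\partial$ for the derivative in $x$, taken from the right at zero. If $g$ is bounded and Lipschitz, Fubini's theorem gives
\begin{equation}\label{Comm}
\partial Pg\,=\,\theta P\partial g.
\end{equation}
With $\Un_+=\Un_{[0,\infty)}$, let $G_zg=\sum_{n\ge0}z^n(\Un_+P)^ng$. This is the only series $u$ with bounded Borel coefficients such that $u=g+z\Un_+Pu$. It equals $g$ on $(-\infty,0)$, whereas
$$G_zg(x)\,=\,g(x)+\sum_{n\ge1}z^n\,\esp_x\big[g(Z_n);\,T\ge n-1\big],\qquad x\ge0,$$
the subscript indicating the starting point. Introduce the bounded functions
$$g_\alpha(x)=e^{x/\alpha}\Un_{\{x\ge0\}}\ \ (\alpha<0),\qquad g_\alpha(x)=-e^{x/\alpha}\Un_{\{x<0\}}\ \ (\alpha>0),\qquad g_\infty=\Un_+.$$
Each has a jump of size one at zero and satisfies $\partial g_\alpha=g_\alpha/\alpha$, with $1/\infty=0$. Setting $\Psi_\infty=\varphi$, we see that the coefficients of $G_zg_\alpha$ are continuous off zero and that
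\begin{equation}\label{Jump}
G_zg_\alpha(0)-G_zg_\alpha(0-)\,=\,\Psi_\alpha(z).
\end{equation}
As before, a superscript $\alpha$ on $P$, $G_z$ or $\Psi_\beta$ refers to $\mu*\eta_\alpha$.

\begin{Lemm}\label{Key}
Let $\alpha\in\R\setminus\{0\}$, $\beta\in(\R\setminus\{0\})\cup\{\infty\}$ and $c(z)=\Psi_\beta(z)/\Psi_\alpha(z)$. Then
\begin{equation}\label{K1}
\Big(1-\frac\alpha\beta\Big)\,\Psi^\alpha_\beta(z)\,=\,c(z)\,\Psi_\alpha(\theta z)-\frac\alpha\beta\,\Psi_\beta(\theta z).
\end{equation}
If $\alpha>0$, one also has
\begin{equation}\label{K2}
\Big(1-\frac\alpha\beta\Big)\,\esp\big[G_z^\alpha g_\beta(\alpha\bfe)\big]\,=\,c(z)+g_\beta(0-).
\end{equation}
\end{Lemm}

\begin{proof}
Write $c=c(z)$ and $u=G_zg_\beta-c\,G_zg_\alpha$, so that
\begin{equation}\label{U}
u\,=\,g_\beta-c\,g_\alpha+z\Un_+Pu.
\end{equation}
By \eqref{Jump} and the choice of $c$, the coefficients of $u$ are continuous at zero. An induction based on \eqref{U} and \eqref{Comm} shows that they are $C^1$ with bounded derivative on each of the two half-lines, and hence Lipschitz on $\R$. Differentiating \eqref{U} gives
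\begin{equation}\label{DU}
\partial u\,=\,\beta^{-1}g_\beta-c\,\alpha^{-1}g_\alpha+\theta z\Un_+P\partial u.
\end{equation}
By uniqueness, $\partial u=\beta^{-1}G_{\theta z}g_\beta-c\,\alpha^{-1}G_{\theta z}g_\alpha$. Therefore, by \eqref{Jump}, the jump at zero of
$$v\,=\,u-\alpha\,\partial u$$
is the right-hand side of \eqref{K1}.

We now identify $v$. The derivative of $t\mapsto-e^{-t}u(x+\alpha t)$ is $e^{-t}v(x+\alpha t)$ almost everywhere, so that
\begin{equation}\label{Inv}
\esp[v(x+\alpha\bfe)]\,=\,u(x).
\end{equation}
It follows that $u-\theta\alpha\,\partial u=\theta v+(1-\theta)u=\int v(\cdot+y)\,\eta_\alpha(dy)$, whence $P(u-\theta\alpha\,\partial u)=P^\alpha v$. Subtracting $\alpha$ times \eqref{DU} from \eqref{U} removes $g_\alpha$ and leaves
$$v\,=\,(1-\alpha/\beta)\,g_\beta+z\Un_+P^\alpha v.$$
Thus $v=(1-\alpha/\beta)\,G^\alpha_zg_\beta$, and its jump at zero is also the left-hand side of \eqref{K1}. Finally, if $\alpha>0$ then $g_\alpha(0-)=-1$, so that $u(0)=u(0-)=g_\beta(0-)+c$ by \eqref{U}. Together with \eqref{Inv} at $x=0$, this is \eqref{K2}.
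\end{proof}

\subsection{Proof of Theorems \ref{ThA} and \ref{ThB}}

Taking $\beta=\infty$ in \eqref{K1} gives
$$\frac{\Psi_\alpha(\theta z)}{\Psi_\alpha(z)}\,=\,\frac{\varphi^\alpha(z)}{\varphi(z)}\cdot$$
By \eqref{Tau}, the series $\tau^\alpha/\tau$ satisfies the same relation. A series $F$ with $F(0)=1$ is determined by $F(\theta z)/F(z)$, as one sees by taking logarithms and using $\theta^n\neq1$. Hence $\Psi_\alpha=\tau^\alpha/\tau$.

Applied to $\mu*\eta_\alpha$, this gives $\Psi^\alpha_\beta=\tau^{\alpha\beta}/\tau^\alpha$, and we also have $c=\tau^\beta/\tau^\alpha$. Inserting these expressions in \eqref{K1} and multiplying by $-\beta\,\tau^\alpha(z)\tau(\theta z)$ yields \eqref{Hirota}. Dividing the latter by $\tau^\alpha(z)\tau^\beta(z)$, we get
$$\alpha\varphi^\beta(z)-\beta\varphi^\alpha(z)\,=\,(\alpha-\beta)\,\frac{\tau^{\alpha\beta}(z)\,\tau(\theta z)}{\tau^\alpha(z)\,\tau^\beta(z)}\cdot$$
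The quotient of this identity at $\theta z$ and at $z$ is \eqref{Super}. This proves Theorem \ref{ThA}.

For Theorem \ref{ThB} (b), apply \eqref{K2} to the signed measure $\mu*\eta_\alpha^{-1}$. Then $G^\alpha_z$ is the operator attached to $\mu$, and $c=R$. If $\beta<0$, then $g_\beta(0-)=0$ and $G_z^\alpha g_\beta(x)=\sum_{n\ge0}z^n\esp_x[e^{Z_n/\beta};T\ge n]$ for $x\ge0$. If $\beta>0$, then $g_\beta(0-)=-1$ and $G_z^\alpha g_\beta(x)=-\esp_x[z^{T+1}e^{Z_{T+1}/\beta};T<\infty]$. Both formulae follow.

It remains to prove \eqref{Baxter}. We use Lemma \ref{Cyc} (b) below, whose proof relies only on $\Psi_\alpha=\tau^\alpha/\tau$. Since $n$ copies of $\eps$ all vanish with probability $\theta^n$, that lemma shows that the $n$-th weight of $\mu*\eta_\alpha$ is
$$\theta^n\,\pb\big[\bS^{(n)}\ge0\big]+(1-\theta^n)\,\pb\big[\bS^{(n)}+\alpha\bE^{(n)}\ge0\big].$$
Inserting this in $\tau^\alpha/\tau$ gives \eqref{Baxter}.\qed

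\subsection{Infinitesimal consequences}

Let $\cD$ be the set of $C^3$ functions $f$ such that $f,f',f''$ and $f'''$ are $O(e^{-\delta|x|})$ for some $\delta>0$. The innovation $X-b$ has density $f_b=f(\cdot+b)$. From now on, \emph{a prime on $\tau$, or on any quantity derived from it, denotes the derivative in the level $b$}. A dot denotes the derivative in the direction $f''$, that is $\dot\tau=\frac{d}{dt}\tau[f+tf'']$ at $t=0$. These derivatives exist because each coefficient of $\tau$ is a continuous polynomial on $L^1(\R)$.

For $f\in\cD$, Taylor's formula gives the following expansions in $L^1(\R)$ as $\alpha\to0$:
\begin{align*}
f*\eta_\alpha&\,=\,f-(1-\theta)\alpha f'+(1-\theta)\alpha^2f''+O(|\alpha|^3)\\
&\,=\,f_{-(1-\theta)\alpha}+\tfrac12(1-\theta^2)\alpha^2f''+O(|\alpha|^3),\\
f*\eta_\alpha*\eta_{-\alpha}&\,=\,f+(1-\theta^2)\alpha^2f''+O(|\alpha|^3).
\end{align*}
Therefore, coefficientwise,
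\begin{equation}\label{Exp}
\begin{aligned}
\tau^\alpha&\,=\,\tau-(1-\theta)\alpha\,\tau'+\tfrac12\alpha^2\big((1-\theta)^2\tau''+(1-\theta^2)\dot\tau\big)+O(|\alpha|^3),\\
\tau^{\alpha,-\alpha}&\,=\,\tau+(1-\theta^2)\alpha^2\,\dot\tau+O(|\alpha|^3).
\end{aligned}
\end{equation}
The first order term identifies the weights. Let $k_n(x,y)$ be the $n$-th iterate on $[0,\infty)$ of the kernel $k_1(x,y)=f(y-\theta x)$.

\begin{Lemm}\label{Cyc}
Let $|\theta|<1$.

{\rm (a)} If $f\in\cD$, then $(1-\theta)\,\tau'(z)/\tau(z)=\sum_{n\ge1}k_n(0,0)\,z^n$.

{\rm (b)} One has $a_n=\mu^{\otimes n}\{\bS^{(n)}\ge0\}$. If $\mu$ has a density $f$, then with $x_0=x_n$,
\begin{equation}\label{Trace}
\frac{a_n}{1-\theta^n}\,=\,\int_{[0,\infty)^n}\prod_{i=1}^nf(x_i-\theta x_{i-1})\,dx_1\ldots dx_n.
\end{equation}
\end{Lemm}

\begin{proof}
The function $k_n(0,\cdot)$ is bounded and continuous. Hence, as $h\downarrow0$, the $n$-th coefficient of $\Psi_{-h}$ is $\int_0^\infty e^{-y/h}k_n(0,y)dy=h\,k_n(0,0)+o(h)$. Comparing with $\Psi_{-h}=\tau^{-h}/\tau$ and \eqref{Exp} proves (a).

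For (b), assume first $f\in\cD$ and apply (a) to $f_b$ with $b=(1-\theta)s$. After translating the variables by $s$, it states that the derivative in $s$ of the $n$-th coefficient of $\log\tau[f_b]$ is
$$\int_{[s,\infty)^{n-1}}\prod_{i=1}^nf(x_i-\theta x_{i-1})\,dx_1\ldots dx_{n-1},\qquad x_0=x_n=s.$$
This coefficient equals $-a_n/(n(1-\theta^n))$ at $s=0$ and tends to zero as $s\to\infty$. Integrating the display over $s>0$ gives the part of the integral in \eqref{Trace} where $x_n$ is the smallest coordinate. By cyclic symmetry this is a fraction $1/n$ of the whole, and \eqref{Trace} follows. The map $(x_i)\mapsto(X_i)=(x_i-\theta x_{i-1})$ has determinant $1-\theta^n>0$ and inverse $x_k=S_k/(1-\theta^n)$. So \eqref{Trace} is equivalent to $a_n=\mu^{\otimes n}\{\bS^{(n)}\ge0\}$. Both sides of this identity are continuous on $L^1(\R)$, in which $\cD$ is dense, and the approximation of Paragraph \ref{Darb} extends it to general $\mu$.
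\end{proof}

The second order term gives a differential equation.

\begin{Propo}\label{PDE}
Let $f\in\cD$ and $\sigma(z)=\tau(\theta z)$. Then
\begin{equation}\label{Bilin}
\dot\tau\sigma-\tau\dot\sigma\,=\,\kappa_1\big(\tau''\sigma-2\tau'\sigma'+\tau\sigma''\big).
\end{equation}
Equivalently, the numbers $\ell_n=a_n/n$ satisfy
\begin{equation}\label{Burgers}
\dot\ell_n\,=\,\frac{1}{\gamma_n}\,\ell_n''\,-\,\kappa_1\sum_{k=1}^{n-1}\ell_k'\,\ell_{n-k}',\qquad n\ge1.
\end{equation}
\end{Propo}

\begin{proof}
For $\beta=-\alpha$, equation \eqref{Hirota} reads $2\tau^{\alpha,-\alpha}\sigma=\tau^\alpha\sigma^{-\alpha}+\tau^{-\alpha}\sigma^\alpha$. By \eqref{Exp}, its terms in $\alpha^2$ are
$$2(1-\theta^2)\,\dot\tau\sigma\,=\,(1-\theta^2)(\dot\tau\sigma+\tau\dot\sigma)+(1-\theta)^2\big(\tau''\sigma-2\tau'\sigma'+\tau\sigma''\big),$$
which is \eqref{Bilin}. Dividing by $\tau\sigma$ and setting $L=\log\varphi=\log(\sigma/\tau)$, we obtain
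$$-\dot L\,=\,\kappa_1\big((\log\tau\sigma)''+(L')^2\big).$$
Since $L=\sum\ell_nz^n$ and $\log\tau\sigma=-\sum\kappa_n^{-1}\ell_nz^n$, this is \eqref{Burgers}.
\end{proof}

\begin{Rem}\label{Refl}
Let $\theta\in(0,1)$ and consider the reflected chain $W_0=0$, $W_n=(\theta W_{n-1}+X_n)^+$, studied in \cite{BMR}. The variable $W_n$ is distributed as the maximum of the discounted sums $\sum_{j\le k}\theta^{j-1}X_j$, $0\le k\le n$. The chain regenerates whenever $\theta W_{n-1}+X_n<0$, and $1-\esp[z^{T+1};T<\infty]=(1-z)\varphi(z)$. Hence \eqref{Baxter} and Lemma \ref{Cyc} (b) give, for every law $\mu$ and all $h>0$,
$$\sum_{n\ge0}z^n\,\esp\big[e^{-W_n/h}\big]\,=\,\frac{\Psi_{-h}(z)}{(1-z)\varphi(z)}\,=\,\frac{1}{1-z}\,\exp\Big[-\sum_{n\ge1}\frac{z^n}{n}\,\pb\big[\bS^{(n)}\ge h\bE^{(n)}\big]\Big].$$
Multiplying by $1-z$ and letting $z\uparrow1$ gives the Laplace transform of the limit law.
\end{Rem}

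\section{The case of Gaussian innovations}

\subsection{Proof of Theorem \ref{ThC}}

Let $\phi$ be the standard Gaussian density and $f=\phi(\cdot+b)$, which belongs to $\cD$. The persistence probabilities do not change when $f$ is replaced by $rf(r\,\cdot)$ with $r>0$. Their derivative in the direction $f+xf'$ therefore vanishes. Since $f''=-(f+xf')-bf'$, we get
\begin{equation}\label{Scale}
\dot\tau\,=\,-b\,\tau'\qquad\mbox{and}\qquad\dot\ell_n\,=\,-b\,\ell_n'.
\end{equation}
By \eqref{Burgers}, the functions $v_n=-\ell_n'$ solve the closed system
\begin{equation}\label{ODE}
v_n'+\gamma_n\,b\,v_n+\kappa_n\sum_{k=1}^{n-1}v_kv_{n-k}\,=\,0,\qquad n\ge1.
\end{equation}

Two observations fix the constants of integration. First, $\gamma_n>0$ and, for $n\ge2$,
$$\gamma_n\,=\,\sum_{k=0}^{n-1}\frac{\theta^k+\theta^{n-k}}{1+\theta^n}\,=\,n-\sum_{k=1}^{n-1}\frac{(1-\theta^k)(1-\theta^{n-k})}{1+\theta^n}\,<\,n.$$
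Second, on $\{T\ge k\}$ one has $X_1+\cdots+X_k=Z_k+(1-\theta)(Z_1+\cdots+Z_{k-1})\ge0$. Hence $p_k\le e^{-kb^2/2}$ for $b\ge0$. By \eqref{Phi}, $\ell_n$ is a linear combination of products $p_{k_1}\cdots p_{k_m}$ with $k_1+\cdots+k_m=n$. So $\ell_n=O(e^{-nb^2/2})$ as $b\to+\infty$, and in particular $\ell_n(b)=\int_b^\infty v_n$.

We now show by induction that $v_n=w_n$ and that $w_n=O(e^{-nb^2/2})$ as $b\to+\infty$. This is clear for $n=1$, because $\ell_1=\int_b^\infty\phi$. Let $n\ge2$ and assume it for all smaller indices. Since $\gamma_n<n$, the integral in \eqref{Rec} converges and is $O(e^{-nb^2/2})$. The functions $v_n$ and $w_n$ solve the same linear equation \eqref{ODE}, so that $v_n-w_n=Ce^{-\gamma_nb^2/2}$ for some constant $C$. Then
$$C\int_b^\infty e^{-\gamma_ny^2/2}\,dy\,=\,\ell_n(b)-\int_b^\infty w_n(y)\,dy\,=\,O(e^{-nb^2/2}),$$
and $\gamma_n<n$ forces $C=0$.\qed

\begin{Rem}\label{GaussRem}
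(a) The first step of the recursion gives, with $\bar\Phi(x)=\int_x^\infty\phi$,
$$w_2(b)\,=\,\frac{1+\theta}{\sqrt{1+\theta^2}}\;\phi\Big(\frac{(1+\theta)b}{\sqrt{1+\theta^2}}\Big)\,\bar\Phi\Big(\frac{(1-\theta)b}{\sqrt{1+\theta^2}}\Big).$$
At $b=0$ this leads to $p_2=1/4+(\arctan\theta)/(2\pi)$, in agreement with the bivariate orthant formula.

\smallskip

(b) Write $\varphi_{\theta,b}$ for the Gaussian generating function. Theorem A in \cite{DS} gives $\varphi_{\theta,b}(z)\,\varphi_{1/\theta,-b}(z)=1/(1-z)$ for $\theta>0$, and Theorem 1.2 in \cite{ABKS} gives $\varphi_{\theta,b}(z)\,\varphi_{1/\theta,b}(-z)=1$ for $\theta<0$. Thus \eqref{Rec} also covers all drifts $|\theta|>1$.

\smallskip

(c) Let $|\theta|<1$ and let $\{Y_n\}$ be the stationary chain with standard Gaussian innovations, with marginal density $\pi$. It is reversible, so splitting the path at its minimum gives
$$\sum_{n\ge0}z^n\,\pb[Y_0\ge s,\ldots,Y_n\ge s]\,=\,\int_s^\infty\varphi_{\theta,(1-\theta)u}(z)^2\,\pi(u)\,du.$$
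The orthant probabilities of the covariance $\theta^{|i-j|}$ are hence determined by \eqref{Rec} as well.
\end{Rem}

\section{The case of totally positive innovations}

In this section $\theta\in(0,1)$.

\subsection{The zeroes of the tau function}\label{Entire}

For $\delta>0$, let $B_\delta$ be the Banach space of complex Borel functions with $\|f\|_\delta=\sup_ue^{\delta u}|f(u)|<\infty$. Hadamard's inequality, applied to the matrix with entries $e^{\delta(x_j-\theta x_i)}f(x_j-\theta x_i)$, gives
$$\big|\det[f(x_j-\theta x_i)]_{i,j\le n}\big|\,\le\,n^{n/2}\,\|f\|_\delta^n\,\prod_{i=1}^ne^{-\delta(1-\theta)x_i}.$$
Therefore the Fredholm series
\begin{equation}\label{Fred}
\sum_{n\ge0}\frac{(-z)^n}{n!}\int_{[0,\infty)^n}\det[f(x_j-\theta x_i)]_{i,j\le n}\,dx_1\ldots dx_n
\end{equation}
is an entire function of $(z,f)\in\C\times B_\delta$. Decomposing permutations into cycles shows that it equals $\exp[-\sum t_nz^n/n]$, where $t_n$ is the integral in \eqref{Trace}. Hence \eqref{Fred} coincides with $\tau(z)$ for $f\in L^1\cap B_\delta$. For such $f$, the function $\tau$ is entire and $\varphi$ is meromorphic on $\C$.

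\begin{Propo}\label{Zeros}
Let $f\in\cD$ and $z\in\C$. If $\tau(z)=0$ and $\tau(\theta z)\,\tau(z/\theta)\neq0$, then
\begin{equation}\label{KZ}
\tau''(z)\,=\,\tau'(z)\,\Big(\frac{\tau'(\theta z)}{\tau(\theta z)}+\frac{\tau'(z/\theta)}{\tau(z/\theta)}\Big).
\end{equation}
\end{Propo}

\begin{proof}
For some $\delta>0$, the map $b\mapsto f_b$ is $C^2$ with values in $B_\delta$. So $\tau',\tau''$ and $\dot\tau$ are entire in $z$, and \eqref{Bilin} holds on $\C$. Evaluating it at $z$ and at $z/\theta$ gives
$$\dot\tau(z)=\kappa_1\Big(\tau''(z)-2\tau'(z)\frac{\tau'(\theta z)}{\tau(\theta z)}\Big)\quad\mbox{and}\quad-\dot\tau(z)=\kappa_1\Big(\tau''(z)-2\tau'(z)\frac{\tau'(z/\theta)}{\tau(z/\theta)}\Big).$$
The sum of these two equations is \eqref{KZ}.
\end{proof}

\subsection{Proof of Theorem \ref{ThD} (a)}

A P\'olya frequency density $f$ is log-concave, so it belongs to some $B_\delta$ and $\tau$ is entire. The kernel $f(y-\theta x)$ is totally positive, in the sense that all its minors with increasing arguments are non-negative. We will use the composition formula \cite{KarlinBook}: each minor of a kernel $\int A(x,t)B(t,y)\,\omega(dt)$ is the integral, over $t_1<\cdots<t_l$, of the product of the corresponding minors of $A$ and $B$.

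\begin{Lemm}\label{Mom}
There is a random variable $\Lambda\in[0,1]$ such that $p_n=\esp[\Lambda^n]$ for all $n\ge0$.
\end{Lemm}

\begin{proof}
On $[0,\infty)$, let $\omega=\delta_0+dx$ and $r_j(x)=\pb_x[T=j]$. Put $m_0(x)=\Un_{\{x=0\}}$ and $m_i(x)=k_i(0,x)\Un_{\{x>0\}}$ for $i\ge1$. By the Markov property, $q_n=\pb[T=n]$ satisfies
\begin{equation}\label{Hankel}
q_{i+j}\,=\,\int m_i(x)\,r_j(x)\,\omega(dx).
\end{equation}

We show that $m_i(y)$ is totally positive. Consider a minor with rows $i_1<\cdots<i_l$ and columns $y_1<\cdots<y_l$, and argue by induction on $l+i_l$. If $i_1=0$, the first row is $(\Un_{\{y_1=0\}},0,\ldots,0)$, so the minor is zero or equals a smaller one. If $i_1\ge1$ and $y_1=0$, the first column vanishes. Otherwise, the relation $m_i(y)=\int m_{i-1}(x)f(y-\theta x)\,\omega(dx)$ and the composition formula reduce it to minors with rows $i_1-1,\ldots,i_l-1$.

Next we show that $r_j(x)$ is totally positive. Write $r_j(x)=\int_\R f(y-\theta x)\bar r_j(y)\,dy$, with $\bar r_0=\Un_{(-\infty,0)}$ and $\bar r_j=r_{j-1}\Un_+$ for $j\ge1$. Consider a minor of $\bar r$ with rows $j_1<\cdots<j_l$ and columns $y_1<\cdots<y_l$. If $j_1\ge1$, it is zero or the minor of $r$ with rows $j_1-1,\ldots,j_l-1$. If $j_1=0$, it vanishes unless exactly one column has $y<0$. In that case it is a minor of $r$ with rows $j_2-1,\ldots,j_l-1$, the empty minor being $1$. The composition formula and an induction on $j_l$ prove the claim.

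By \eqref{Hankel}, all minors of $[q_{i+j}]$ are non-negative. In particular, the matrices $[q_{i+j}]$ and $[q_{i+j+1}]$ are positive semi-definite. Stieltjes' theorem gives a measure $\nu$ on $[0,\infty)$ with $q_n=\int x^n\nu(dx)$, and $\nu$ lives on $[0,1)$ because $q_n\to0$. Finally, $p_n=\pb[T=\infty]+\int x^n(1-x)^{-1}\nu(dx)$ and $p_0=1$.
\end{proof}

We thus have
$$\frac{\tau(\theta z)}{\tau(z)}\,=\,\varphi(z)\,=\,\esp\Big[\frac{1}{1-z\Lambda}\Big],\qquad z\in\C\setminus[1,\infty),$$
and $\Lambda$ is not identically zero since $p_1>0$. The right-hand side is positive on $(-\infty,1)$ and its imaginary part has the sign of ${\rm Im}\,z$. A zero $z$ of $\tau$ outside $[1,\infty)$ would make $\theta z,\theta^2z,\ldots$ zeroes as well, contradicting $\tau(0)=1$. So all zeroes of $\tau$ lie in $[1,\infty)$.

Since $\varphi$ is meromorphic on $\C$, the Stieltjes inversion formula shows that $\Lambda$ lives on zero and on the inverses of the poles of $\varphi$, which are simple. On the real line, $\varphi$ has a positive derivative off its poles. Hence its zeroes are simple and alternate with its poles, a pole coming first. Let $N(t)$ count the zeroes of $\tau$ in $(0,t]$, with multiplicity. Then $N(t)-N(\theta t)$ is the number of poles minus the number of zeroes of $\varphi$ in $(0,t]$, so it equals $0$ or $1$. In other words, no interval $(\theta t,t]$ contains two zeroes of $\tau$. These zeroes are therefore simple, and their inverses $\lambda_0>\lambda_1>\cdots$ satisfy $\lambda_{k+1}\le\theta\lambda_k$.

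Write $\tau(z)=e^{g(z)}\prod_k(1-\lambda_kz)$, with $g$ entire, real on $\R$, and $g(0)=0$. Then
$$\varphi(z)\,=\,e^{g(\theta z)-g(z)}\,\prod_k\frac{1-\theta\lambda_kz}{1-\lambda_kz}\cdot$$
For ${\rm Im}\,z>0$, the argument of the $k$-th factor is the angle under which the interval $[1/\lambda_k,1/(\theta\lambda_k)]$ is seen from $z$. These intervals do not overlap, so the angles add up to at most $\pi$. The argument of $\varphi$ also lies in $[0,\pi]$. Hence the entire function $g(\theta z)-g(z)$ has a bounded imaginary part in the upper half-plane, and on $\C$ by symmetry. It is therefore constant, which forces $g=0$. Finally, $\pb[\Lambda=\lambda_k]$ is the limit of $(1-\lambda_kz)\varphi(z)$ as $z\to1/\lambda_k$, which is $c_k$.\qed

\subsection{Proof of Theorem \ref{ThD} (b)}

Here $f=\phi(\cdot+b)$. The map $b\mapsto f\in B_\delta$ extends analytically to $\C$, and $\|f\|_\delta\to0$ as $b\to+\infty$. By Paragraph \ref{Entire}, $\tau(z;b)$ is entire in both variables and tends to $1$ as $b\to+\infty$.

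Put $s=b/(1-\theta)$, $\xi=x+s$ and $\zeta=y+s$. Multiplying $k_1(x,y)$ by $e^{(1-\theta^2)(\zeta^2-\xi^2)/4}$, which is a conjugation, gives the symmetric kernel
\begin{equation}\label{Mehler}
\frac{1}{\sqrt{2\pi}}\,\exp\Big[-\frac{1+\theta^2}{4}(\xi^2+\zeta^2)+\theta\xi\zeta\Big],\qquad\xi,\zeta\ge s.
\end{equation}
This kernel is continuous and has an integrable diagonal. Expanding $e^{\theta\xi\zeta}$ shows that it is positive definite and of infinite rank. Its Fredholm determinant is $\tau$, so its eigenvalues are the $\lambda_k$ and there are infinitely many of them. Being the inverses of simple zeroes, they are real-analytic in $b$.

Let $\psi_k(x)$ be the normalized eigenfunctions. Mercer's theorem gives $k_n(0,0)=\sum_j\lambda_j^n\psi_j(0)^2$ for $n\ge1$. By Lemma \ref{Cyc} (a) and analytic continuation,
$$(1-\theta)\,\frac{\tau'(z)}{\tau(z)}\,=\,\sum_{j\ge0}\frac{z\lambda_j\psi_j(0)^2}{1-\lambda_jz}\cdot$$
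Comparing the poles on both sides, we obtain $(1-\theta)\lambda_j'=-\lambda_j\psi_j(0)^2$. Hence $\lambda_j'\le0$, $\sum_j|\lambda_j'|<\infty$, and
\begin{equation}\label{Log}
\frac{\tau'(z)}{\tau(z)}\,=\,-\sum_{j\ge0}\frac{z\lambda_j'}{1-\lambda_jz}\cdot
\end{equation}

We next prove the strict inequalities. Fix $z$ and $b_0$. Let $m$ and $m'$ be the orders of vanishing at $b_0$ of $b\mapsto\tau(z;b)$ and $b\mapsto\tau(\theta z;b)$, which are finite. By \eqref{Bilin} and \eqref{Scale},
$$\kappa_1\big(\tau''\sigma-2\tau'\sigma'+\tau\sigma''\big)\,=\,b\,(\tau\sigma'-\tau'\sigma).$$
The terms of order $(b-b_0)^{m+m'-2}$ give
\begin{equation}\label{Tri}
(m-m')^2\,=\,m+m'.
\end{equation}
Suppose that $\lambda_{k+1}=\theta\lambda_k$ at $b_0$, and take $z=1/\lambda_{k+1}(b_0)$. Then $m$ and $m'$ are the orders at $b_0$ of $\lambda_{k+1}-\lambda_{k+1}(b_0)$ and $\lambda_k-\lambda_k(b_0)$. They are odd by monotonicity, and distinct by \eqref{Tri}. So $\lambda_{k+1}-\theta\lambda_k$ changes sign at $b_0$, which contradicts part (a). Hence $\lambda_{k+1}<\theta\lambda_k$ for all $k$ and $b$. In particular, at $z=1/\lambda_k$ neither $\tau(\theta z)$ nor $\tau(z/\theta)$ vanishes. Then $m'=0$, and \eqref{Tri} gives $m=1$, that is $\lambda_k'\neq0$.

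We can now apply Proposition \ref{Zeros} at $z=1/\lambda_k$. Writing $\tau=(1-\lambda_kz)\rho$ and using \eqref{Log}, we get at this point
$$\frac{\tau''}{\tau'}\,=\,\frac{\lambda_k''}{\lambda_k'}+2\,\frac{\rho'}{\rho}\,=\,\frac{\lambda_k''}{\lambda_k'}-2\sum_{j\neq k}\frac{\lambda_j'}{\lambda_k-\lambda_j}\cdot$$
By \eqref{Log} again, the bracket in \eqref{KZ} equals
$$\frac{\lambda_k'}{\lambda_k}-\sum_{j\neq k}\lambda_j'\Big(\frac{\theta}{\lambda_k-\theta\lambda_j}+\frac{1}{\theta\lambda_k-\lambda_j}\Big).$$
Since $\lambda_k''/\lambda_k'-\lambda_k'/\lambda_k=x_k''/x_k'$, we obtain $x_k''=\sum_{j\neq k}x_k'x_j'\,V(x_k-x_j)$ with
$$V(y)\,=\,\frac{2}{e^y-1}-\frac{1}{e^{y+\epsilon}-1}-\frac{1}{e^{y-\epsilon}-1}\,=\,\frac{(\cosh\epsilon-1)\coth(y/2)}{\cosh\epsilon-\cosh y}\cdot$$
This is \eqref{RS}.\qed

\begin{Rem}\label{Last}
(a) The moment representation fails for some smooth densities, for every $\theta\in(0,1)$. Fix $c\in(\theta,\theta+\theta^2)$ and let $X$ live on two sufficiently small neighbourhoods of $1$ and $-c$, charging both. Surviving two steps requires two positive innovations, after which the third step is always survived, but not always the fourth. Hence $p_2=p_3>p_4$, and $\{p_n\}$ is not even log-convex. This also answers the question in Remark 3 (a) of \cite{DS}. We do not know a necessary and sufficient condition on $\mu$.

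\smallskip

(b) For Gaussian innovations, $\lambda_1<\theta\lambda_0$ gives $a_n=\lambda_0^n\,(1-\theta^n+o(\theta^n))$. Therefore $a_{n-1}a_{n+1}<a_n^2$ for large $n$, and the question in Remark 3 (c) of \cite{DS} has a negative answer.

\smallskip

(c) Consider the simple exclusion process with rates $p$ to the right and $q=1-p>p>0$ to the left, started from the positive integers, and put $\gamma=q-p$. By Theorem 2 in \cite{TW}, the position $\mathsf{x}(t)$ of the leftmost particle satisfies
$$\lim_{t\to\infty}\pb\Big[\frac{\mathsf{x}(t/\gamma)+t}{\sqrt{\gamma t}}>-u\Big]\,=\,\det(I-\hat K)_{L^2(u,\infty)},$$
where $\hat K(x,y)=\frac{q}{\sqrt{2\pi}}\,e^{-(p^2+q^2)(x^2+y^2)/4+pqxy}$. Setting $\xi=qx$ and $\zeta=qy$ turns $\hat K$ into \eqref{Mehler} with $\theta=p/q$ and $b=\gamma u$. This limit is therefore equal to
$$\prod_{k\ge0}\frac{1}{\varphi_{\theta,b}(\theta^k)}\,=\,\exp\Big[-\sum_{n\ge1}\frac{1}{1-\theta^n}\int_b^\infty w_n(y)\,dy\Big],$$
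and \eqref{Rec} solves for it too.
\end{Rem}

\section{Some explicit computations for Gaver-Lewis innovations}

Iterating Theorem \ref{ThA} gives the soliton solutions of the problem.

\begin{Propo}\label{Sol}
For distinct non-zero reals $\alpha_1,\ldots,\alpha_m$, one has
$$\frac{\tau[\mu*\eta_{\alpha_1}*\cdots*\eta_{\alpha_m}](z)}{\tau[\mu](z)}\,=\,\frac{\det\big[\alpha_i^{1-j}\,\Psi_{\alpha_i}(\theta^{j-1}z)\big]_{i,j\le m}}{\det\big[\alpha_i^{1-j}\big]_{i,j\le m}}\cdot$$
\end{Propo}

\begin{proof}
For a list $A$ of parameters, let $D_A(z)$ be the numerator on the right and $d_A(z)=D_A(z)/D_A(0)$. Apply the Desnanot-Jacobi identity to the last two rows and to the first and last columns of $D_{A\alpha\beta}$. It gives
$$D_{A\alpha\beta}(z)\,D_A(\theta z)\,=\,\beta^{-1}D_{A\alpha}(z)\,D_{A\beta}(\theta z)-\alpha^{-1}D_{A\beta}(z)\,D_{A\alpha}(\theta z).$$
Dividing by the same identity at $z=0$, we obtain
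$$(\alpha-\beta)\,d_{A\alpha\beta}(z)\,d_A(\theta z)\,=\,\alpha\,d_{A\alpha}(z)\,d_{A\beta}(\theta z)-\beta\,d_{A\beta}(z)\,d_{A\alpha}(\theta z).$$
By \eqref{Hirota}, the series $\tau^A/\tau$ satisfy the same recursion. The two families agree on lists of length $0$ and $1$ by Theorem \ref{ThB} (a), hence on all lists.
\end{proof}

Let $\theta\in(0,1)$ and $X=\alpha_1\eps_1+\cdots+\alpha_m\eps_m-H$, where $H>0$ is arbitrary and all variables are independent. For the innovation $-H$ one has $\tau=1$ and $\Psi_{\alpha_i}(z)=1-h_iz$, with $h_i=\esp[e^{-H/\alpha_i}]$ if $\alpha_i>0$ and $h_i=0$ otherwise. Proposition \ref{Sol} then shows that the tau function of $X$ is the polynomial
$$\tau(z)\,=\,\det\Big(I-z\,{\rm diag}(h_1,\ldots,h_m)\,M\,{\rm diag}(1,\theta,\ldots,\theta^{m-1})\,M^{-1}\Big),\qquad M=\big[\alpha_i^{1-j}\big].$$
With $H=b$ constant, this solves at every positive level the chains whose stationary law is that of $\sum_i\alpha_i\bfe_i$, for independent unit exponentials $\bfe_i$. Equal parameters are obtained by continuity. For instance, the chain with stationary density $xe^{-x}$ has
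$$\tau(z)\,=\,1-2Be^{-b}z+\theta e^{-2b}z^2,\qquad 2B=1+\theta+(1-\theta)b,$$
and its persistence exponent at level $b>0$ is $e^{-b}\big(B+\sqrt{B^2-\theta}\,\big)$.

\end{document}
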